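\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RT}{\mathsf{RT}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Tred}{\leq_{\mathrm{T}}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{$\WKL$, $\ACA$, and Ramsey-like theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish a dichotomy: every Ramsey-like theorem, in any dimension and with any number of colors, either implies $\ACA$ or holds in an $\omega$-model containing no Martin-L\"of random set. In particular, such a theorem implies weak K\"onig's lemma only if it implies arithmetical comprehension. The analogous dichotomy holds for omniscient computable reducibility. This extends Liu's theorems on $\RT^2_2$ to all the Ramsey-like theorems for which they could be true.
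\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in computable combinatorics is to determine how much compactness can be extracted from homogeneity. One form of it is the question, studied by Dzhafarov and Patey \cite{DP}, of whether $\COH$ is omnisciently computably reducible to the pigeonhole principle. By Jockusch and Stephan \cite{JS}, that question concerns paths through trees computed by the \emph{jumps} of homogeneous sets. We do not address it here. Our subject is the problem for paths computed by the solutions themselves, which we solve for all Ramsey-like theorems at once.

Background can be found in Hirschfeldt \cite{Hir} and Simpson \cite{Sim}. We write $[X]^n$ for the set of $n$-element subsets of $X$, and $E<F$ if every element of $E$ is below every element of $F$. All colorings use finitely many colors. Weak K\"onig's lemma is denoted by $\WKL$, and its restriction to trees of positive measure by $\WWKL$. The following class of statements was introduced by Patey \cite{Pat22}.

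\begin{definition}
Fix $n,k\geq 1$.
\begin{enumerate}
\item A \emph{pattern} is a map $v:[\{0,\ldots,m-1\}]^n\to k$, for some $m\geq n$.
\item A set $H$ \emph{realizes} $v$ for $f:[\omega]^n\to k$ if $H$ has an $m$-element subset on which $f$ is order-isomorphic to $v$.
\item For a set $V$ of patterns, $\RT^n_k(V)$ states that every $f:[\omega]^n\to k$ admits an infinite set realizing no pattern in $V$. Statements of this form are called \emph{Ramsey-like}.
\end{enumerate}
\end{definition}

\noindent We call $f$ an \emph{instance} and the infinite set a \emph{solution}. When speaking of provability, we assume $V$ is computable. Examples include Ramsey's theorem, the Erd\H{o}s--Moser theorem, and the thin set theorems $\RT^n_{k,\ell}$, which ask for an infinite set on which $f$ takes at most $\ell$ values. We write $\RT^n_{<\infty,\ell}$ for $(\forall k)\,\RT^n_{k,\ell}$.

Following Monin and Patey \cite{MP19}, a problem $\mathsf{Q}$ is \emph{omnisciently computably reducible} to $\Psf$ if to each instance $Z$ of $\mathsf{Q}$ one can assign an instance of $\Psf$, of any complexity, all of whose solutions $H$ make $Z\oplus H$ compute a solution to $Z$.

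\begin{question}\label{Q:main}
Which Ramsey-like theorems imply $\WKL$? To which of them is $\WKL$ omnisciently computably reducible?
\end{question}

With $\ACA$ in place of $\WKL$, the answers are known. Jockusch \cite{Joc72} showed that $\RT^3_2$ codes the halting problem, and Seetapun \cite{SS} showed that $\RT^2_2$ codes no noncomputable set. Cone avoidance for arbitrary instances was proved by Dzhafarov and Jockusch \cite{DJ} for $\RT^1_2$, and by Wang \cite{Wan} for $\RT^n_{<\infty,\ell}$ with $\ell$ large. Cholak and Patey \cite{CP} found that the optimal values of $\ell$ are the Catalan numbers $C_0,C_1,C_2,\ldots=1,1,2,5,14,\ldots$. Patey \cite{Pat22} then characterized the Ramsey-like theorems that admit cone avoidance.

The standard cone avoidance arguments choose members of $\Pi^0_1$ classes along the way, so they do not yield separations from $\WKL$. Liu \cite{Liu12} overcame this obstacle for $\RT^2_2$, and for arbitrary instances of $\RT^1_2$. He later strengthened these results in \cite{Liu15}, separating $\RT^2_2$ from $\WWKL$ by means of the following notion.

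\begin{definition}
Let $\Qcal\subseteq 2^\omega$ be closed and nonempty.
\begin{enumerate}
\item A set of strings \emph{meets} $\Qcal$ if one of them is an initial segment of a member of $\Qcal$.
\item An \emph{$r$-enumeration} of $\Qcal$ is a function sending each $m$ to the canonical index of a set $D\subseteq 2^m$ of size at most $r$ that meets $\Qcal$.
\item A set \emph{avoids} $\Qcal$ if it computes no $r$-enumeration of $\Qcal$, for any $r\in\omega$.
\end{enumerate}
\end{definition}

\noindent A set that avoids $\Qcal$ computes no member of $\Qcal$. Not computing a given set and not having PA degree are both special cases (Lemma \ref{L:examples}). Patey \cite{Pat16} treated avoidance of closed sets for the free set theorem, and for $\RT^n_{<\infty,\ell}$ with $\ell$ sufficiently large.

Our main results answer Question \ref{Q:main}. They say that a Ramsey-like theorem can produce compactness only by producing the jump.

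\begin{theorem}\label{T:main}
Each Ramsey-like statement $\Psf$ satisfies exactly one of the following.
\begin{enumerate}
\item Every $\omega$-model of $\RCA+\Psf$ satisfies $\ACA$. If the set of forbidden patterns is computable, then moreover $\RCA\vdash\Psf\to\ACA$.
\item Whenever $Z$ avoids a nonempty closed set $\Qcal$, every $Z$-computable instance of $\Psf$ has a solution $H$ such that $Z\oplus H$ avoids $\Qcal$.
\end{enumerate}
There is a single $\omega$-model of $\RCA$ that satisfies all the statements of the second kind and contains no Martin-L\"of random set. Hence a Ramsey-like statement implies $\WKL$, or $\WWKL$, if and only if it implies $\ACA$.
\end{theorem}

\begin{theorem}\label{T:omni}
Each Ramsey-like statement $\Psf$ satisfies exactly one of the following.
\begin{enumerate}
\item For every $Z$ there is an instance of $\Psf$ all of whose solutions $H$ satisfy $Z'\Tred Z\oplus H$.
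\item Whenever $Z$ avoids a nonempty closed set $\Qcal$, every instance of $\Psf$, of any complexity, has a solution $H$ such that $Z\oplus H$ avoids $\Qcal$.
\end{enumerate}
Hence $\WKL$, or $\WWKL$, is omnisciently computably reducible to $\Psf$ if and only if the Turing jump is.
\end{theorem}

\begin{corollary}\label{C:catalan}
Every coloring of $[\omega]^n$ takes at most $C_n$ values on some infinite set that is not of PA degree. For computable colorings, $C_{n-1}$ values suffice. For $\ell\geq 1$, the statement $\RT^n_{<\infty,\ell}$ implies $\WKL$ over $\RCA$ if and only if $\ell<C_{n-1}$, and the same holds for $\WWKL$.
\end{corollary}

When $\Qcal$ is a singleton, the two theorems recover the results of \cite{Pat22}, and the shapes defined below are a repackaging of the largeness graphs of \cite{CP,Pat22}. The induction that alternates between effective and arbitrary instances goes back to \cite{Wan}. The use of several stems, combined by taking products of $\Pi^0_1$ classes, is Liu's \cite{Liu12,Liu15}. The new step is a Ramsey theorem for $\Pi^0_1$ classes of colorings in every dimension, which replaces the choice of a member of such a class. In dimension $1$, it amounts to Liu's theorem for the Ramsey-type K\"onig's lemma of Flood \cite{Flo}. Our proofs do not rely on any of these earlier theorems.

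Section \ref{S:construction} contains the construction, which puts colorings into a canonical form on a set avoiding $\Qcal$. Section \ref{S:extensions} derives the results above from it.

\section{Construction}\label{S:construction}

Fix a nonempty closed set $\Qcal\subseteq 2^\omega$ for the whole section.

\subsection{Reservoirs and requirements}

\begin{definition}
A \emph{reservoir} is a pair $(X,W)$ such that $W$ avoids $\Qcal$ and $X\Tred W$ is infinite. A reservoir $(Y,U)$ \emph{extends} $(X,W)$ if $Y\subseteq X$ and $W\Tred U$.
\end{definition}

A \emph{requirement} is a pair $R=(e,r)$ of numbers. We write $\Phi_R^A(m)=D$ if $\Phi_e^A(m)$ converges to the canonical index of a set $D\subseteq 2^m$ with $|D|\leq r$. Any other outcome counts as divergence. For finite $F$, a computation $\Phi_R^{W\oplus F}(m)$ counts as convergent only if it queries no number above $\max F$ in the second half of the oracle. Thus computations persist under end-extension of $F$, and every computation from an infinite set comes from a finite initial segment.

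Suppose $W$ has been fixed. A set $H$ \emph{satisfies} $R$ if $\Phi_R^{W\oplus H}$ is not an $r$-enumeration of $\Qcal$. A finite set $F$ \emph{errs} on $R$ if, for some $m$, $\Phi_R^{W\oplus F}(m)$ is a set that does not meet $\Qcal$. In that case, all end-extensions of $F$ satisfy $R$. If an infinite set $H$ satisfies all requirements, then $(H,W\oplus H)$ is a reservoir.

\begin{lemma}\label{L:fusion}
Let $(X_s,W_s)$, $s\in\omega$, be reservoirs, each extending the previous one. There is a reservoir $(C,W_0\oplus C)$ extending $(X_0,W_0)$ such that $C\smallsetminus X_s$ is finite for all $s$.
\end{lemma}

\begin{proof}
Let $W=W_0$, list the requirements as $R_0,R_1,\ldots$, and let $F_0=\emptyset$. At stage $s$, if there is a finite $\rho\subseteq X_s$ above $F_s$ such that $F_s\cup\rho$ errs on $R_s$, append one such $\rho$ to $F_s$. In either case, append one further element of $X_s$, and call the result $F_{s+1}$. Let $C=\bigcup_sF_s$.

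Suppose there was no such $\rho$ at stage $s$, and that $\Phi_{R_s}^{W\oplus C}$ is total. Given $m$, the oracle $W_s$ can then find a finite $\rho\subseteq X_s$ above $F_s$ for which $\Phi_{R_s}^{W\oplus(F_s\cup\rho)}(m)$ converges. The output meets $\Qcal$, contradicting that $W_s$ avoids $\Qcal$. So $C$ satisfies every requirement.
\end{proof}

\subsection{Shapes}

A \emph{scale} is an injective function $a:\omega\to\omega$. Given a scale, for $x<y\leq\infty$ let
\[
d(x,y)=\min\{a(s):s\in\omega,\ x<s\leq y\}.
\]
If $x<y<z$, then $d(x,y)\neq d(y,z)$, and $d(x,z)$ is the smaller of the two. Also, $d(x,y)=d(x,\infty)$ for all large $y$, and $\lim_xd(x,\infty)=\infty$.

\begin{definition}
A triple $x<y<z\leq\infty$ is \emph{rising} if $d(x,y)<d(y,z)$.
\begin{enumerate}
\item The \emph{shape} $\sh(\sigma)$ of a nonempty set $\sigma=\{x_0<\cdots<x_{n-1}\}\subseteq\omega\cup\{\infty\}$ consists of its \emph{size} $n$ and the set of $(i,j,l)$ such that $x_i<x_j<x_l$ is rising.
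\item The \emph{limit shape} of a nonempty finite $\sigma\subseteq\omega$ is $\sh(\sigma\cup\{\infty\})$.
\item A nonempty finite $\sigma\subseteq\omega$ is \emph{short} if no triple $x<y<\infty$ with $x,y\in\sigma$ is rising.
\end{enumerate}
\end{definition}

\noindent The shape of a set determines the shapes of its subsets, and nonempty subsets of short sets are short. If $|\sigma|\geq2$, then $\sigma$ is short exactly when $d(\min\sigma,\max\sigma)>d(\max\sigma,\infty)$. In particular, shortness is $\Sigma^0_1(a)$.

Let $\bullet$ be the shape of size $1$. Given shapes $s$ and $t$, form $s*t$ by placing $s$ to the left of $t$, and declaring a triple that meets both sides to be rising exactly when two of its points are on the right. If we cut a set $\sigma$ at the pair of consecutive points with the least value of $d$, obtaining $\sigma_1<\sigma_2$, then $\sh(\sigma)=\sh(\sigma_1)*\sh(\sigma_2)$. From now on, a \emph{shape} means any object generated from $\bullet$ by $*$. This notion does not depend on the scale.

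In a shape $s*t$ of size $n$, a point $j$ with $0<j<n-1$ is on the right exactly when $(0,j,n-1)$ is rising. So $s*t$ determines $s$ and $t$, and there are exactly $C_{n-1}$ shapes of size $n$.

Fix a nonempty finite $\tau\subseteq\omega$ with limit shape $s$, and let $\sigma\subseteq\omega\cup\{\infty\}$ have shape $t$. If $\min\sigma$ is large enough in terms of $\tau$, then for $x\in\tau$ and $y\in\sigma$ we have $d(x,y)=d(x,\infty)$, and this number is below $d(y,z)$ for all $z>y$ in $\sigma$. Hence $\sh(\tau\cup\sigma)$ depends only on $s$ and $t$. We denote it by $s[t]$. If $\tau$ is short, then $s=\sh(\tau)*\bullet$ and $s[t]=\sh(\tau)*t$.

\begin{lemma}\label{L:shapes}
Suppose $W$ computes the scale $a$ but not its range.
\begin{enumerate}
\item Every $W$-computable sequence $E_0<E_1<\cdots$ of nonempty finite sets has infinitely many short terms.
\item Let $X\Tred W$ be infinite, and let $s$ be a shape. Above any bound, $X$ has a subset with shape $s$ and, if $s\neq\bullet$, a subset with limit shape $s$.
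\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $E_i$ is not short then $d(\min E_i,\infty)=d(\min E_i,\max E_i)$. Suppose this holds for almost all $i$. Given $m$, the oracle $W$ can then find an $i$ with $m<d(\min E_i,\infty)$, and $m\in\ran(a)$ if and only if $m=a(s)$ for some $s\leq\min E_i$. This is a contradiction.

For (2), proceed by induction, the case $s=\bullet$ being trivial. Let $s=s_1*s_2$. The inductive hypothesis and a search give a $W$-computable sequence $E_0<E_1<\cdots$ of subsets of $X$ with shape $s_1$. By (1), it has a short term $\tau$ above the given bound. If $\sigma\subseteq X$ is far enough above $\tau$ and has shape $s_2$, then $\tau\cup\sigma$ has shape $s$. If instead $\sigma$ has limit shape $s_2$, then $\tau\cup\sigma$ has limit shape $s$. In the remaining case $s_2=\bullet$, the set $\tau$ itself has limit shape $s$.
\end{proof}

\begin{definition}
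Let $h:[\omega]^n\to K$ be a coloring. A \emph{label} for $h$ is a map $\chi$ from the shapes of size $n$ to $K$. Relative to a given scale, a set $X$ is:
\begin{enumerate}
\item \emph{$\chi$-canonical} for $h$ if $h(\sigma)=\chi(\sh(\sigma))$ for all $\sigma\in[X]^n$, and \emph{canonical} if this holds for some $\chi$;
\item \emph{limit-canonical} for $h$ if, for $\sigma\in[X]^n$, the color $h(\sigma)$ depends only on the limit shape of $\sigma$;
\item \emph{almost $\chi$-canonical} for $h$ if it has infinitely many $\chi$-canonical singletons, and for each $\tau\subseteq X$ with $0<|\tau|<n$ we have
\[
h(\tau\cup\sigma)=\chi(\sh(\tau\cup\sigma))
\]
for all $\sigma\in[X]^{n-|\tau|}$ with sufficiently large minimum.
\end{enumerate}
\end{definition}

\noindent For infinite $X$, the first clause of (3) is automatic when $n\geq2$. The second is vacuous when $n=1$. The goal of this section is the following theorem.

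\begin{theorem}\label{T:canonical}
If $Z$ avoids $\Qcal$, there is a scale for which the following hold for all $n,k\geq1$.
\begin{enumerate}
\item For every nonempty $\Pi^0_1(Z)$ class of colorings $[\omega]^n\to k$, there is an infinite set $H$, canonical for some member of the class, such that $Z\oplus H$ avoids $\Qcal$.
\item For every coloring $[\omega]^n\to k$, there is an infinite limit-canonical set $H$ such that $Z\oplus H$ avoids $\Qcal$.
\end{enumerate}
\end{theorem}

We first choose the scale. Fix $A\in\Qcal$, and let $X_s$ be the computable set of codes of strings extending $A\res s$. Lemma \ref{L:fusion}, applied to the reservoirs $(X_s,Z)$, gives a set $C$ such that $Z\oplus C$ avoids $\Qcal$ and $A\Tred C'$. Replacing $Z$ by $Z\oplus C$, we may assume that $Z'$ computes a member of $\Qcal$. Let $a$ be an injective $Z$-computable enumeration of $Z'$.

For the rest of the section, we use this scale and consider only reservoirs $(X,W)$ with $Z\Tred W$. No such $W$ computes $Z'$, so Lemma \ref{L:shapes} applies to all of them. We prove the following three statements by simultaneous induction on $n\geq 1$. In each of them, $(X,W)$ is an arbitrary reservoir, and the finite set of colors is arbitrary.

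\begin{itemize}
\item[$(\mathrm{A}_n)$] For every nonempty $\Pi^0_1(W)$ class of colorings of $[\omega]^n$, there are a member $h$, a label $\chi$, and an extension $(Y,U)$ of $(X,W)$ such that $Y$ is almost $\chi$-canonical for $h$.
\item[$(\mathrm{B}_n)$] For every nonempty $\Pi^0_1(W)$ class of colorings of $[\omega]^n$, there are a member $h$ and an extension $(Y,U)$ of $(X,W)$ such that $Y$ is canonical for $h$.
\item[$(\mathrm{L}_n)$] For every coloring $f$ of $[\omega]^n$, there is an extension $(Y,U)$ of $(X,W)$ such that $Y$ is limit-canonical for $f$.
\end{itemize}

\subsection{Almost canonical sets}

\begin{lemma}\label{L:A}
If $(\mathrm{B}_j)$ and $(\mathrm{L}_j)$ hold for $1\leq j<n$, then so does $(\mathrm{A}_n)$.
\end{lemma}

\begin{proof}
Let $(X_0,W_0)$ and $\Ccal_0$ be the given reservoir and class. If $n=1$, take any $h\in\Ccal_0$ and any color that $h$ uses infinitely often on $X_0$. So assume $n\geq2$.

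For $0<|\tau|<n$ and $|\sigma|=n-|\tau|$, let $h_\tau(\sigma)=h(\tau\cup\sigma)$ if $\tau<\sigma$, and let $h_\tau(\sigma)$ be a fixed color otherwise. List all such sets $\tau$. Suppose we have a reservoir $(X_i,W_i)$ and a nonempty $\Pi^0_1(W_i)$ class $\Ccal_i$, and let $\tau$ be the $i$th set in the list. By effective compactness, $\{h_\tau:h\in\Ccal_i\}$ is a $\Pi^0_1(W_i)$ class. So $(\mathrm{B}_{n-|\tau|})$ gives an extension $(X_{i+1},W_{i+1})$ and a label $\lambda_\tau$ such that the $\Pi^0_1(W_{i+1})$ class
\[
\Ccal_{i+1}=\{h\in\Ccal_i:X_{i+1}\text{ is $\lambda_\tau$-canonical for }h_\tau\}
\]
is nonempty. Choose $h\in\bigcap_i\Ccal_i$, and let $C$ be given by Lemma \ref{L:fusion}. For each $\tau$ we then have
\begin{equation}\label{E:limit}
h(\tau\cup\sigma)=\lambda_\tau(\sh(\sigma))
\end{equation}
for all $\sigma\in[C]^{n-|\tau|}$ with sufficiently large minimum.

For each $j<n$, the map $\tau\mapsto\lambda_\tau$ is a finite coloring of $[\omega]^j$. Applying $(\mathrm{L}_1),\ldots,(\mathrm{L}_{n-1})$ in turn, we obtain an extension $(Y,U)$ of $(C,W_0\oplus C)$ such that, for $\tau\subseteq Y$, the label $\lambda_\tau$ depends only on the limit shape $s$ of $\tau$. Denote it by $\lambda_s$. By Lemma \ref{L:shapes}, $\lambda_s$ is defined for every shape $s$ of size between $2$ and $n$. Define a label for $h$ by
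\[
\chi(s_1*s_2)=\lambda_{s_1*\bullet}(s_2).
\]

By \eqref{E:limit}, it remains to show that $\lambda_s(t)=\chi(s[t])$ whenever $s[t]$ has size $n$. Write $s=s_1*s_2$. If $s_2=\bullet$, this is the definition of $\chi$. Otherwise, use Lemma \ref{L:shapes} to choose three subsets of $Y$, each sufficiently far above the previous ones: $\tau_1$ with limit shape $s_1*\bullet$, then $\tau_2$ with limit shape $s_2$, and then $\sigma$ with shape $t$. The set $\tau_1\cup\tau_2$ has limit shape $s$, and $\tau_1\cup\tau_2\cup\sigma$ has shape $s[t]=s_1*(s_2[t])$. Two applications of \eqref{E:limit} give
\[
\lambda_s(t)=h(\tau_1\cup\tau_2\cup\sigma)=\lambda_{s_1*\bullet}(s_2[t])=\chi(s[t]).\qedhere
\]
\end{proof}

\subsection{Generic canonical sets}

In this subsection we assume $(\mathrm{A}_n)$ and prove $(\mathrm{B}_n)$. Fix a reservoir $(X,W)$. Requirements refer to this $W$.

\begin{definition}
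A \emph{condition} $p$ consists of:
\begin{itemize}
\item a reservoir $(X^p,W^p)$ extending $(X,W)$;
\item a finite set $K^p$, and a nonempty $\Pi^0_1(W^p)$ class $\Ccal^p$ of colorings $[\omega]^n\to K^p$;
\item for each label $\chi$ with values in $K^p$, a finite set $F^p_\chi<X^p$, called its \emph{stem}.
\end{itemize}
Let $[p,\chi]$ be the class of sets $F^p_\chi\cup T$, where $T\subseteq X^p$ is $\chi$-canonical for some member of $\Ccal^p$. The label $\chi$ is \emph{viable} for $p$ if there are $h\in\Ccal^p$ and an extension $(Y,U)$ of $(X^p,W^p)$ such that $Y$ is almost $\chi$-canonical for $h$.

A condition $q$ \emph{extends $p$ via $\pi$} if:
\begin{itemize}
\item $(X^q,W^q)$ extends $(X^p,W^p)$;
\item $\pi$ maps the labels viable for $q$ to labels viable for $p$;
\item $[q,\psi]\subseteq[p,\pi(\psi)]$ for all $\psi$ viable for $q$.
\end{itemize}
\end{definition}

Every condition has a viable label, by $(\mathrm{A}_n)$. Each class $[p,\chi]$ contains $F^p_\chi$, and is closed because $\Ccal^p$ is compact. Extensions compose. Extending the reservoir of $p$ and shrinking its class produces an extension via the identity.

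\begin{lemma}\label{L:append}
Suppose $h$ and $(Y,U)$ witness that $\chi$ is viable for $p$, and let $\rho\subseteq Y$ be finite and $\chi$-canonical for $h$. Then $p$ has an extension $q$ via the identity in which the stem of $\chi$ is $F^p_\chi\cup\rho$ and the other stems are unchanged.
\end{lemma}

\begin{proof}
Since $Y$ is almost $\chi$-canonical, it has a tail $X^q>\rho$ such that $h(\sigma)=\chi(\sh(\sigma))$ for all $\sigma\in[\rho\cup X^q]^n$ that intersect $\rho$. Let $W^q=U$, and let $\Ccal^q$ consist of the members of $\Ccal^p$ that share this property of $h$. If $T\subseteq X^q$ is $\chi$-canonical for some $g\in\Ccal^q$, then so is $\rho\cup T$. Hence $[q,\chi]\subseteq[p,\chi]$. The remaining clauses are immediate.
\end{proof}

The next lemma is the heart of the argument. We have no control over which label will be viable for a given copy of the class in a product, so we treat the labels one at a time and nest the products.

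\begin{lemma}\label{L:progress}
Let $R$ be a requirement, $p$ a condition, and $L$ a set of labels with values in $K^p$. Then $p$ has an extension $q$, via some $\pi$, such that for each $\psi$ viable for $q$:
\begin{enumerate}
\item if $\pi(\psi)\in L$, then every infinite member of $[q,\psi]$ satisfies $R$;
\item if $\pi(\psi)\notin L$, then $F^q_\psi=F^p_{\pi(\psi)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $|L|$, for all $p$ simultaneously. If $L=\emptyset$, take $q=p$. Otherwise, fix $\chi\in L$, and let $L^-=L\smallsetminus\{\chi\}$ and $F=F^p_\chi$. If $\chi$ is not viable for $p$, the inductive hypothesis for $L^-$ suffices. So let $h$ and $(Y,U)$ witness that it is viable.

Suppose first that there is a finite $\rho\subseteq Y$, $\chi$-canonical for $h$, such that $F\cup\rho$ errs on $R$. Apply Lemma \ref{L:append}, and then the inductive hypothesis for $L^-$. Every viable label that maps to $\chi$ has stem $F\cup\rho$, so the resulting condition is as required.

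Now suppose there is no such $\rho$. Write $R=(e,r)$. For $m\in\omega$ and $D\subseteq2^m$ with $|D|\leq r$, let $\Ccal_{m,D}$ be the class of all $g\in\Ccal^p$ for which no finite $\chi$-canonical $\rho\subseteq Y$ satisfies
\[
\Phi_R^{W\oplus(F\cup\rho)}(m)=D.
\]
These classes are uniformly $\Pi^0_1(U)$. If $\Ccal_{m,D}$ is empty then $h\notin\Ccal_{m,D}$, so $D$ meets $\Qcal$ by our supposition. If for each $m$ some $\Ccal_{m,D}$ were empty, then $U$ could search for one, and would compute an $r$-enumeration of $\Qcal$. We can therefore fix an $m$ such that $\Ccal_{m,D}\neq\emptyset$ for every $D$. List these sets $D$ as $D_1,\ldots,D_N$.

Define conditions $p_i$ and $q_i$ for $i=1,\ldots,N$ in turn. The condition $p_i$ has the colors and stems of $p$, and the class $\Ccal_{m,D_i}$. Its reservoir is $(Y,U)$ if $i=1$, and that of $q_{i-1}$ otherwise. Thus $p_i$ extends $p$ via the identity. Let $q_i$ and $\pi_i$ be given by the inductive hypothesis for $p_i$ and $L^-$.

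Let $q$ have the reservoir of $q_N$, the set of colors $\prod_iK^{q_i}$, and the class of all product colorings $(g_1,\ldots,g_N)$ with $g_i\in\Ccal^{q_i}$. A label of $q$ is a tuple $\psi=(\psi_1,\ldots,\psi_N)$. If $\psi$ is not viable, give it the empty stem. If it is viable, then each $\psi_i$ is viable for $q_i$, and there are two cases.

If $\pi_i(\psi_i)\neq\chi$ for some $i$, fix such an $i$, and set $\pi(\psi)=\pi_i(\psi_i)$ and $F^q_\psi=F^{q_i}_{\psi_i}$. Then $[q,\psi]\subseteq[q_i,\psi_i]\subseteq[p,\pi(\psi)]$, and properties (1) and (2) are inherited from $q_i$.

If $\pi_i(\psi_i)=\chi$ for all $i$, set $\pi(\psi)=\chi$ and $F^q_\psi=F$. As $\chi\notin L^-$, we have $F^{q_i}_{\psi_i}=F$ for all $i$. Therefore
\[
[q,\psi]\subseteq[q_i,\psi_i]\subseteq[p_i,\chi]\subseteq[p,\chi]
\]
for all $i$. Let $F\cup T$ be an infinite member of $[q,\psi]$, where $T\subseteq X^q\subseteq Y$. For each $i$, the set $T$ is $\chi$-canonical for some member of $\Ccal_{m,D_i}$, so $\Phi_R^{W\oplus(F\cup T)}(m)$ does not converge to $D_i$. Hence this computation diverges, and $F\cup T$ satisfies $R$.
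\end{proof}

\begin{lemma}\label{L:B}
$(\mathrm{A}_n)$ implies $(\mathrm{B}_n)$.
\end{lemma}

\begin{proof}
Let $p_0$ have the reservoir $(X,W)$, the given class, and empty stems. List the requirements as $R_0,R_1,\ldots$. Given $p_s$, go through its labels one by one. Whenever the current label is viable for the current condition, use Lemma \ref{L:append} to add one element to its stem. Then apply Lemma \ref{L:progress} to $R_s$ and the set of all labels. This gives an extension $p_{s+1}$ of $p_s$ via some $\pi_s$. For each $\psi$ viable for $p_{s+1}$, the stem of $\psi$ properly end-extends that of $\pi_s(\psi)$, and all infinite members of $[p_{s+1},\psi]$ satisfy $R_s$.

Each $p_s$ has a finite nonempty set of viable labels. By K\"onig's lemma, we can choose $\chi_s$ viable for $p_s$ so that $\pi_s(\chi_{s+1})=\chi_s$ for all $s$. Let $H$ be the union of their stems. Then $H$ is infinite, and it belongs to each $[p_s,\chi_s]$ because these classes are closed. So $H$ satisfies every requirement, and is a subset of $X$ that is canonical for a member of the given class. Take $(Y,U)=(H,W\oplus H)$.
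\end{proof}

\subsection{Generic limit-canonical sets}

In this subsection we assume $(\mathrm{B}_1),\ldots,(\mathrm{B}_n)$ and prove $(\mathrm{L}_n)$. Fix a reservoir $(X,W)$, to which requirements again refer.

List all pairs consisting of a finite set and a requirement as $(F_t,R_t)$, $t\in\omega$. Let $(X_0,W_0)=(X,W)$. Given $(X_t,W_t)$, call $t$ \emph{settled} if there are an extension $(Y,U)$ with $F_t<Y$ and a number $m$ such that $\Phi_{R_t}^{W\oplus(F_t\cup\rho)}(m)$ diverges for all finite $\rho\subseteq Y$. In this case, let $(X_{t+1},W_{t+1})$ be such an extension. Otherwise, let $W_{t+1}=W_t$, and let $X_{t+1}$ be the part of $X_t$ above $F_t$.

Call a finite set $B$ \emph{$u$-rich} if it is a short subset of $X_u$ with $\min B>u$, and for each unsettled $t<u$ there is a nonempty $\rho\subseteq B$ such that $F_t\cup\rho$ errs on $R_t$. Every $(u+1)$-rich set is $u$-rich.

\begin{lemma}\label{L:blocks}
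For every $u$, and any finitely many colorings of dimension at most $n$, some $u$-rich set is canonical for all of these colorings.
\end{lemma}

\begin{proof}
By taking products, we may assume that we are given one coloring $[\omega]^j\to K_j$ for each $j=1,\ldots,n$. Let $\mathcal{G}$ be the compact space of all $n$-tuples of colorings with these sets of colors. Call a set canonical for a tuple if it is canonical for each entry. Let $r$ be the sum of the second components of the requirements $R_t$, for unsettled $t<u$.

For $D\subseteq2^m$, say that a nonempty finite set $B$ \emph{lands in $D$} if for each unsettled $t<u$ there is a nonempty $\rho\subseteq B$ such that $\Phi_{R_t}^{W\oplus(F_t\cup\rho)}(m)$ converges to a subset of $D$. We claim that for all $m$ and $b$, there are $D\subseteq2^m$ with $|D|\leq r$ and a finite $E\subseteq X_u$ above $b$ such that
\begin{equation}\label{E:lands}
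\text{every tuple in $\mathcal{G}$ has a canonical subset of $E$ that lands in $D$.}
\end{equation}

Suppose not. For each $D$ of size at most $r$, let $\Ccal_D$ be the class of tuples in $\mathcal{G}$ having no canonical subset of $X_u$ above $b$ that lands in $D$. This class is $\Pi^0_1(W_u)$, and it is nonempty by compactness. Regard the members of $\prod_D\Ccal_D$ as $n$-tuples of product colorings, one in each dimension. Apply $(\mathrm{B}_1),\ldots,(\mathrm{B}_n)$ in turn, each time to the appropriate projection of the current class, and each time keeping only the members for which the new reservoir is canonical in that dimension. We obtain an extension $(Y,U)$ of $(X_u,W_u)$, which we may take above $b$, such that for every $D$ the set $Y$ is canonical for some tuple in $\Ccal_D$.

For each unsettled $t<u$, there is a finite $\rho_t\subseteq Y$ for which $\Phi_{R_t}^{W\oplus(F_t\cup\rho_t)}(m)$ converges. By end-extending, we may take $\rho_t$ nonempty. Let $D$ be the union of the outputs, so that $|D|\leq r$. Any nonempty finite subset of $Y$ containing all the $\rho_t$ lands in $D$, and is canonical for a tuple in $\Ccal_D$. This contradiction proves the claim.

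Property \eqref{E:lands} is $\Sigma^0_1(W_u)$, since it involves only the finitely many colorings of subsets of $E$. So $W_u$ computes a sequence of pairs $(D_m,E_m)$ satisfying it, with $D_m\subseteq2^m$, $|D_m|\leq r$, $E_m\subseteq X_u$, and $\{u\}<E_0<E_1<\cdots$. The set of $m$ for which $E_m$ is short is $W_u$-c.e., and it is infinite by Lemma \ref{L:shapes}. If $D_m$ met $\Qcal$ for all these $m$, then by truncating strings $W_u$ would compute an $r$-enumeration of $\Qcal$. So there is an $m$ such that $E_m$ is short and $D_m$ does not meet $\Qcal$. The subset of $E_m$ that \eqref{E:lands} provides for the given tuple is then $u$-rich.
\end{proof}

\begin{lemma}\label{L:L}
$(\mathrm{B}_1),\ldots,(\mathrm{B}_n)$ together imply $(\mathrm{L}_n)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:blocks}, there is an ultrafilter $\mathcal{V}$ on the finite subsets of $\omega$ that contains the family of $u$-rich sets for each $u$, and the family of sets canonical for $g$ for each coloring $g$ of dimension at most $n$. For each such $g$, fix a label $\lambda_g$ so that the family of $\lambda_g$-canonical sets belongs to $\mathcal{V}$.

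Let $f$ be a coloring of $[\omega]^n$. For a finite set $\tau$ and shapes $s_1,\ldots,s_l$ whose sizes add up to $n-|\tau|$, we define a color $f(\tau;s_1,\ldots,s_l)$ by recursion on $l$. For $l=0$, it is $f(\tau)$. For $l>0$, consider the coloring
\begin{equation}\label{E:derived}
g(\sigma)=f(\tau\cup\sigma;s_2,\ldots,s_l)
\end{equation}
of the sets $\sigma>\tau$ whose size is that of $s_1$, extended arbitrarily to the other sets of that size. Put $f(\tau;s_1,\ldots,s_l)=\lambda_g(s_1)$.

We choose nonempty finite sets $\rho_0<\rho_1<\cdots$. At stage $i$, let $F=\bigcup_{j<i}\rho_j$, and let $t_i$ be the index of the pair consisting of $F$ and the $i$th requirement. Choose $u>t_0,\ldots,t_i$. If $F\neq\emptyset$, take $u$ so large that $u>\max F$ and $d(\max F,u)=d(\max F,\infty)$. There are finitely many colorings $g$ of the form \eqref{E:derived} with $\tau\subseteq F$. Hence there is a $u$-rich set $B$ that is $\lambda_g$-canonical for each of them. Let $\rho_i$ be a nonempty subset of $B$, chosen so that $F\cup\rho_i$ errs on $R_{t_i}$ if $t_i$ is unsettled.

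Let $H=\bigcup_i\rho_i$. If $t_i$ is unsettled, then $H$ satisfies the $i$th requirement by the choice of $\rho_i$. If $t_i$ is settled, it does so because $\bigcup_{j\geq i}\rho_j\subseteq X_{t_i+1}$. Thus $(H,W\oplus H)$ is a reservoir extending $(X,W)$.

Finally, let $\sigma\in[H]^n$, and let $\sigma_1<\cdots<\sigma_l$ be its nonempty intersections with the sets $\rho_i$. Removing $\sigma_l,\ldots,\sigma_1$ one at a time, and using the choice of the sets $B$, we get
\[
f(\sigma)=f(\emptyset;\sh(\sigma_1),\ldots,\sh(\sigma_l)).
\]
Consider $x<y$ in $H$. If they lie in the same $\rho_i$, then $x<y<\infty$ is not rising, since $\rho_i$ is short. If $x\in\rho_i$ and $y$ lies in a later set, then
\[
d(x,y)\leq d(\max\rho_i,y)=d(\max\rho_i,\infty)\leq d(y,\infty),
\]
so the triple is rising. The limit shape of $\sigma$ therefore determines its division into $\sigma_1,\ldots,\sigma_l$, as well as the shapes of these pieces. Hence it determines $f(\sigma)$.
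\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem \ref{T:canonical}]
Suppose $(\mathrm{B}_j)$ and $(\mathrm{L}_j)$ hold for $1\leq j<n$, which is vacuous if $n=1$. Lemma \ref{L:A} gives $(\mathrm{A}_n)$, Lemma \ref{L:B} then gives $(\mathrm{B}_n)$, and Lemma \ref{L:L} gives $(\mathrm{L}_n)$. So all three statements hold for every $n$. Now apply $(\mathrm{B}_n)$ and $(\mathrm{L}_n)$ to the reservoir $(\omega,Z)$.
\end{proof}

\section{Applications to arbitrary Ramsey-like theorems}\label{S:extensions}

We begin with three standard examples of avoidance. Fix a $\Pi^0_1$ class $\mathcal{R}$ of positive measure of the form $\{A:(\forall m)\,K(A\res m)\geq m-c\}$, where $K$ is prefix-free Kolmogorov complexity.

\begin{lemma}\label{L:examples}
\
\begin{enumerate}
\item A set $Z$ avoids $\{A\}$ if and only if it does not compute $A$.
\item A set $Z$ avoids the class of $\{0,1\}$-valued diagonally noncomputable functions if and only if it is not of PA degree.
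\item The empty set avoids $\mathcal{R}$. A set that avoids $\mathcal{R}$ computes neither $\emptyset'$ nor any Martin-L\"of random set.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), the forward implications are clear. Given an $r$-enumeration of $\{A\}$, the strings all of whose initial segments are listed form a tree with at most $r$ nodes on each level. The set $A$ is an isolated path through this tree, so the enumeration computes it.

Given an $r$-enumeration of the class in (2), fix $l$ with $2^l>r$. For each $e$, we can compute $l$ indices at which every member of the class displays the binary digits of $\Phi_e(e)$, provided that $\Phi_e(e)$ converges to a number below $2^l$. The enumeration leaves at most $r$ candidates for that number. Choosing a number below $2^l$ that is not a candidate gives a bounded diagonally noncomputable function. Every such function has PA degree, by a theorem of Friedberg and Jockusch \cite{Joc89}.

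For (3), the strings of length $m$ listed by a computable $r$-enumeration have complexity $O(\log m)$, so they do not meet $\mathcal{R}$ when $m$ is large. The set $\emptyset'$ computes the leftmost member of $\mathcal{R}$. By Ku\v{c}era \cite{Kuc}, every Martin-L\"of random set has a tail in each $\Pi^0_1$ class of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\Psf=\RT^n_k(V)$. If a finite set of size at least $n$ is $\chi$-canonical for a coloring, then the pattern of the coloring on that set depends only on $\chi$ and the shape $s$ of the set. Denote this pattern by $v(\chi,s)$. It does not depend on the scale.

Suppose that no $v(\chi,s)$ belongs to $V$. Then every infinite canonical set is a solution. Alternative (2) follows from Theorem \ref{T:canonical}(1), applied to the class whose only member is the given instance.

Suppose instead that $v(\chi,s)\in V$. Given any scale $a$, the coloring $f(\sigma)=\chi(\sh(\sigma))$ is $a$-computable, and no solution to it has a subset with shape $s$. By Lemma \ref{L:shapes}, $a\oplus H$ computes $\ran(a)$ for every solution $H$. Since $\ACA$ is equivalent over $\RCA$ to the existence of ranges of injections \cite[Lemma III.1.3]{Sim}, every $\omega$-model of $\RCA+\Psf$ satisfies $\ACA$.

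This argument can be carried out in $\RCA$. The shape $s$ is a fixed standard object, so the induction in Lemma \ref{L:shapes} unwinds into finitely many steps. Each step uses a recursively defined search, $\Delta^0_1$ comprehension, and the facts that the minimum defining $d(x,\infty)$ is attained and tends to infinity with $x$. These facts follow from $\Sigma^0_1$ induction. So alternative (1) holds.

Next, build sets $\emptyset=Z_0\Tred Z_1\Tred\cdots$, all avoiding $\mathcal{R}$. At step $i$, take a $Z_i$-computable coloring, and use Theorem \ref{T:canonical}(1) to find an infinite set $H$, canonical for it relative to some scale, such that $Z_{i+1}=Z_i\oplus H$ avoids $\mathcal{R}$. Arrange that every coloring computable from some $Z_i$, in every dimension, is eventually treated. The Turing ideal generated by the $Z_i$ satisfies every $\RT^n_k(V)$ for which no $v(\chi,s)$ belongs to $V$. By Lemma \ref{L:examples}, it contains no member of $\mathcal{R}$, no Martin-L\"of random set, and not $\emptyset'$. So $\WWKL$, $\WKL$, and $\ACA$ all fail in it.

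The same iteration, applied to any $\Psf$ satisfying (2), gives an $\omega$-model of $\Psf$ that omits $\emptyset'$. Thus the two alternatives exclude each other. The last assertion of the theorem follows, since $\ACA$ implies $\WKL$ and $\WKL$ implies $\WWKL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:omni}]
Let $\Psf=\RT^n_k(V)$, and now let $\chi$ range over maps from the shapes of size $n+1$ to $k$. The pattern of the coloring $\sigma\mapsto\chi(\sh(\sigma\cup\{\infty\}))$ on a finite set of size at least $n$ depends only on $\chi$ and the limit shape $s$ of the set. Denote it by $w(\chi,s)$.

If no $w(\chi,s)$ belongs to $V$, then every infinite limit-canonical set is a solution, and Theorem \ref{T:canonical}(2) gives alternative (2). If $w(\chi,s)\in V$, then given $Z$, use an injective $Z$-computable enumeration of $Z'$ as the scale, and take the coloring above as the instance. No solution $H$ has a subset with limit shape $s$, so $Z'\Tred Z\oplus H$ by Lemma \ref{L:shapes}. This is alternative (1).

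Under (1), the jump is omnisciently computably reducible to $\Psf$, and hence so are $\WKL$ and $\WWKL$. Under (2), every instance has a solution avoiding $\mathcal{R}$, so none of the three is reducible to $\Psf$. In particular, the alternatives exclude each other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:catalan}]
A coloring of $[\omega]^n$ takes at most $C_n$ values on a limit-canonical set, and at most $C_{n-1}$ values on a canonical set. So the first two assertions follow from Theorem \ref{T:canonical} and Lemma \ref{L:examples}(2).

If $\ell\geq C_{n-1}$, then $\RT^n_{<\infty,\ell}$ holds in the $\omega$-model built above, where $\WWKL$ fails. If $\ell<C_{n-1}$, let $\chi$ be an injective label with $k=C_{n-1}$ colors. By Lemma \ref{L:shapes}, for a suitable scale there is a finite set that has subsets of all shapes of size $n$. If $s$ is its shape, then $v(\chi,s)$ uses more than $\ell$ colors. By the proof of Theorem \ref{T:main}, $\RT^n_{k,\ell}$ implies $\ACA$, as was already known from \cite{CP}.
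\end{proof}

When $V$ is finite, only finitely many patterns $v(\chi,s)$ need to be compared with it. It is therefore decidable whether a Ramsey-like statement with finitely many forbidden patterns implies $\WKL$ over $\RCA$.

\end{document}
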